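\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\se}{\mathfrak{se}}
\newcommand{\od}{\overline d}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}

\title{\textsc{Stabilizing Only the Target Configurations of a Rigid Formation by Pairwise Interactions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the standard model of distance-based formation control, each agent is attracted to or repelled by each neighbor with a gain that depends only on the distance between the two. A long-standing problem is to choose these interaction laws so that only the target configurations are stabilized. We solve it, with non-reciprocal laws, for every generic rigid framework in $\R^k$, $k\ge2$, that contains a clique of $k+1$ agents. In the plane, this covers every rigid graph with a triangle. Almost every trajectory converges exponentially fast to a target configuration. The laws are smooth, time-invariant and memoryless, and all agents outside the clique follow a gradient law. We show that every incorrect equilibrium of those agents loads the clique, and that mismatches within the clique can turn this load into a maneuver that reassembles the formation.
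\end{abstract}

\section{Introduction}

The aim of distance-based formation control is to bring a group of agents to prescribed mutual distances by decentralized feedback; see~\cite{oh} for a survey. If the graph of prescribed distances is rigid, gradient laws achieve this locally~\cite{krick}, but they can also create stable equilibria at which the distances are wrong. Mou et al.~\cite{mou} found that a mismatch between the laws of two neighbors sets the formation in motion. Chen, Belabbas and Ba\c sar~\cite{few} then proved that the mismatches within one clique can steer an assembled formation. In this paper, we show that one clique can also assemble the formation, from almost every initial condition.

We first state the problem precisely. Let $G=(V,E)$ be an undirected graph with $V=\{1,\dots,n\}$, and let $\mathcal N_i$ be the set of neighbors of $i$. The agents $x_i\in\R^k$ obey
\begin{equation}\label{eq:model}
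\dot x_i=\sum_{j\in\mathcal N_i}f_{ij}(|x_j-x_i|)\,(x_j-x_i),\qquad i\in V.
\end{equation}
The interaction laws are \emph{reciprocal} if $f_{ij}=f_{ji}$, and then \eqref{eq:model} is a gradient system. As in the generalized formation system of~\cite{few}, we do not require reciprocity. A \emph{target configuration} is one in which every edge $e$ has its prescribed length $\od_e$. The design of laws that stabilize only the target configurations is posed as an open problem in~\cite{tri,few}. Undesired equilibria are still described as a fundamental challenge in~\cite{theran}.

Within the model \eqref{eq:model}, the closest results are the following two. In~\cite{tri}, the problem is solved in the plane, with reciprocal laws, for triangulated Laman graphs. In~\cite{affine}, constant signed gains stabilize the affine images of a generic configuration, provided that every vertex outside a set of $k+1$ roots has $k+1$ disjoint paths to the roots. If the roots form a clique, they can then fix the shape. A rigid graph need not have this connectivity: it fails as soon as $k+2$ vertices have degree $k$. For directed graphs, an obstruction to global stabilization is given in~\cite{belabbas}.

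Other global results change the model. They use a common sense of rotation in the plane~\cite{complex}, together with internal states and communication in~\cite{zhao}; angular variables on acyclic triangulated graphs~\cite{bispherical}; or an additional spatial dimension, for complete graphs~\cite{yan}. A time-varying law for general rigid graphs in the plane was proposed in~\cite{tian}, but it was shown in~\cite{trinh} not to be globally stabilizing.

We keep the model \eqref{eq:model} and the hypothesis that~\cite{few} places on the graph: $G$ is rigid and has a clique of $k+1$ vertices. We prove that for generic target lengths there are smooth laws under which almost every trajectory comes to rest at a target configuration.

The proof goes as follows. Call the agents outside the clique \emph{followers}. Their edges act as cables, which pull unless they have almost exactly the right length. A cable under tension must be anchored, so every incorrect equilibrium of the followers compresses the clique. Long cables act as linear springs. From this we obtain a single motion of the clique that brings the followers close to a target, wherever they start in a given bounded set. It remains to make the clique perform this motion when it is compressed, although its agents have no memory. For this we use tiny deviations of two of its edge-lengths. One serves as a clock, and the other as a switch that determines the direction in which the clock runs. Finally, we make every threshold in the design strongly volume-expanding, so that almost no trajectory can linger at one.

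Several ingredients are borrowed. The correspondence between mismatches in a clique and its rigid motions is from~\cite{few}. The cable argument uses stress energy~\cite{connelly} and Kron reduction~\cite{kron}. The steering of a linear system with a bounded nonlinearity is classical~\cite{lukes}. The clock and switch form an excitable system of the kind introduced in~\cite{fitzhugh}, and the use of volume growth to exclude attractors is in the spirit of~\cite{rantzer}. That non-reciprocity can help noisy particle systems escape kinetic traps has been observed in~\cite{osat,odd}.

Section~\S\ref{sec:main} introduces the notation and states the main theorem. Section~\S\ref{sec:parts} studies the followers and the clique separately. Section~\S\ref{sec:proof} defines the laws and proves the theorem, and Section~\S\ref{sec:scope} discusses its scope. Two propositions are proved in the Appendix.

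\section{Almost Global Stabilization}\label{sec:main}

\subsection{Preliminaries}

\paragraph{Configurations and frameworks.}
Throughout, $k\ge2$ and $K:=k(k+1)/2$. A {\bf configuration} $p$ is the $n\times k$ matrix with rows $x_i$, and $d_e$ is the length of the edge $e$ in $p$. We write $p+u$ for the translate of $p$ by $u\in\R^k$, and $|\cdot|$ for the Euclidean norm. System \eqref{eq:model} is equivariant under all isometries of $\R^k$.

A configuration is {\bf generic} if its coordinates are algebraically independent over $\mathbb Q$. Almost all configurations are generic. The graph $G$ is {\bf rigid} in $\R^k$ if the map $p\mapsto(d_e^2)_{e\in E}$ has rank $kn-K$ at generic points; see~\cite{graver}. We fix a rigid graph $G$ and a generic configuration $q$, and let $\od_e$ be the edge-lengths of $q$. We denote by $\T$ the set of target configurations.

We assume that $V^*=\{1,\dots,k+1\}$ spans a complete subgraph $(V^*,E^*)$, called {\bf the clique}. Let $E':=E\setminus E^*$. We write $p=(r,y)$ and $q=(q^*,q')$, where the first block holds the positions of the clique and the second those of the followers. If $n=k+1$, all statements about followers are vacuous.

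\begin{lemma}\label{lem:generic}
Let $p=(q^*,y)$ satisfy $d_e\in\{0,\od_e\}$ for all $e\in E'$. Then $p\in\T$, and the derivative of $(d_e^2)_{e\in E'}$ with respect to $y$ is injective at $p$. In particular, there are finitely many such $p$.
\end{lemma}

\begin{proof}
Let $G_0$ be a minimally rigid spanning subgraph of $G$. It has $kn-K$ edges, and their squared target lengths are algebraically independent. Suppose that $p$ has only $n'<n$ distinct points; note that $n'\ge k+1$. The squared distances among these points generate a field of transcendence degree at most $kn'-K$. So at most $kn'-K$ edges of $G_0$ join distinct points. A set of $s\ge2$ vertices spans at most $s(s-1)/2$ edges of $G_0$ if $s\le k$, and at most $ks-K$ otherwise. Both numbers are less than $k(s-1)$. Summing over the groups of coincident agents, we find that $G_0$ has fewer than $kn'-K+k(n-n')$ edges, which is false. Hence no edge has length zero, and $p\in\T$.

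The critical values of the squared length map of $G_0$ lie in a proper algebraic set defined over $\mathbb Q$, so $p$ is a regular point. Every infinitesimal flex of $p$ is therefore a rigid motion, and it vanishes if it fixes $q^*$. The configurations in question are thus isolated, and they form a compact set.
\end{proof}

\paragraph{Tensions and mismatches in the clique.}
For $e\in E^*$, let $\ell_e:=(d_e^2-\od_e^{\,2})/2$, and let $R:=\partial\ell/\partial r$ be the rigidity matrix of the clique. We fix $\epsilon_0>0$ so small that every $\ell$ in the box $\mathcal B:=[-\epsilon_0,\epsilon_0]^{E^*}$ describes a nondegenerate simplex. Orient each edge $e=(i,j)\in E^*$ and write
\[
f_{ij}=g_e+h_e,\qquad f_{ji}=g_e-h_e .
\]
We call $g_e$ the {\bf tension} and $h_e$ the {\bf mismatch}. If the clique is also subject to an external force $F$, then $\dot r=-R^\top g+Bh+F$, where the column of $B$ indexed by $(i,j)$ has $x_j-x_i$ in the places of both $i$ and $j$. For $\ell\in\mathcal B$, the matrices $N:=(RR^\top)^{-1}$ and $P:=NRB$ are smooth functions of $\ell$, and
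\begin{equation}\label{eq:shape}
N\dot\ell=-g+Ph-\tau,\qquad \tau:=-NRF .
\end{equation}
We call $\tau$ the {\bf load} of $F$.

If $F=0$ and $g=Ph$, the velocity $(B-R^\top P)h$ is the orthogonal projection of $Bh$ onto $\ker R$. At $r=q^*$ we write it as $\Xi(h)\cdot q^*$, where $\Xi(h)$ belongs to the Lie algebra $\se(k)$ of infinitesimal rigid motions. As in~\cite{few}, $\Xi$ is an isomorphism. Indeed, the $k$ clique edges at an agent are linearly independent, so zero velocity forces every $f_{ij}$ to vanish, and both spaces have dimension $K$.

\subsection{The main theorem}

Collinear configurations remain collinear under \eqref{eq:model}, so some initial conditions must be excluded.

\begin{definition}[Almost global stabilization]
The laws $(f_{ij})$ {\bf almost globally stabilize} $\T$ if the following hold:
\begin{enumerate}
\item The set $\T$ consists of equilibria and is locally exponentially stable.
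\item For an open set of initial conditions whose complement has measure zero, the trajectory converges exponentially fast to a point of $\T$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $k\ge2$, let $G$ be rigid in $\R^k$ and contain a clique of $k+1$ vertices, and let $q$ be generic. Then there are smooth functions $f_{ij}:\R_{\ge0}\to\R$ that almost globally stabilize $\T$ in system \eqref{eq:model}. Moreover, $f_{ij}=f_{ji}$ whenever neither $i$ nor $j$ belongs to the clique.
\end{theorem}

\section{Cable Networks and Motions of the Clique}\label{sec:parts}

\subsection{Cable laws}

We use a smooth step function $S$, equal to $0$ on $(-\infty,0]$, to $1$ on $[1,\infty)$, and to $(1+e^{1/x-1/(1-x)})^{-1}$ in between. It satisfies $S'\ge S(1-S)$. Let $\varphi$ be smooth, odd and nondecreasing, with $\varphi(x)=x$ near $0$ and $\varphi(x)=1$ for $x\ge1$. Given weights $w_e>0$, a small $\theta>0$ and a large $M$, we define the {\bf cable law} of $e\in E'$ by
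\begin{equation}\label{eq:cable}
f_e:=w_e\big[(1-\sigma_e)\,\varphi(d_e-\od_e)+\sigma_e\big],\qquad
\sigma_e:=S\big(M(\od_e-\theta-d_e)\big).
\end{equation}
We always take $\theta$ and $1/M$ smaller than $\min_e\od_e/3$. Each follower uses $f_e$ on each of its edges $e$. The followers thus descend the potential
\[
\Phi(p):=\sum_{e\in E'}\int_{\od_e}^{d_e}xf_e(x)\,dx .
\]
Let $\Phi_0$ be the same potential with every $\sigma_e$ replaced by $0$. It agrees with $\Phi$ where $d_e\ge\od_e-\theta$ for all $e\in E'$. By Lemma~\ref{lem:generic}, the zeros of $\Phi_0(q^*,\cdot)$ are nondegenerate minima.

We have $|f_e|\le w_e$, and $f_e=w_e$ for $d_e\ge\od_e+1$. The dynamics of the followers can therefore be written as
\begin{equation}\label{eq:followers}
\dot y=-LY+D,\qquad Y:=y-Hr .
\end{equation}
Here $L$ is the follower block of the Laplacian with weights $w_e$, which is positive definite, and $H$ is a constant matrix with $H\one=\one$. The term $D$ satisfies $|D|\le D_0$, with $D_0$ independent of $\theta$ and $M$. It vanishes if $d_e\ge\od_e+1$ for all $e\in E'$.

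\begin{definition}[Rest state]
A {\bf rest state} is a configuration $(q^*,y)$, together with numbers $\sigma_e\in\{0,1\}$ for $e\in E'$, with two properties: $d_e\ge\od_e-\theta$ whenever $\sigma_e=0$, and the gains given by the first formula in \eqref{eq:cable} keep every follower at rest.
\end{definition}

At a rest state, $LY=D$. So there is a number $d_{\max}$, independent of $\theta$, such that all edges of all rest states are shorter than $d_{\max}$. Let $\chi\ge0$ be smooth, compactly supported, and equal to $1$ on $[0,d_{\max}]$. From now on, $F$ denotes the bounded force
\[
F_i:=\sum_{j\in\mathcal N_i\setminus V^*}\chi(d_{ij})\,f_{(i,j)}\,(x_j-x_i),\qquad i\in V^*,
\]
and $\tau$ denotes its load. The next result says that the clique feels every incorrect rest state.

\begin{proposition}\label{pro:alarm}
Let $\pi\in\R^{E^*}$ be a row vector with positive entries. There are $\theta,\tau_0>0$ such that every rest state either is a target configuration or satisfies $\pi\tau\ge\tau_0$.
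\end{proposition}

\begin{proof}
Otherwise, there are non-target rest states $(q^*,y_j)$, for thresholds $\theta=1/j$, with $\pi\tau<1/j$. Along a subsequence, the $\sigma_e$ are constant and $y_j\to y$. At $p=(q^*,y)$ the followers are at rest, every $f_e$ is nonnegative, and $\pi\tau\le0$.

Let $\mathcal L$ be the Laplacian on $V$ with weights $f_e$ on $E'$ and $0$ on $E^*$. Then $\mathcal Lp=(-F,0)$. Discard the followers that are not connected to $V^*$ by edges of positive weight, and eliminate the others. The Schur complement is a Laplacian on $V^*$ with nonnegative weights $\tilde\tau_e$, since eliminating one vertex preserves this form. Thus $F=-R^\top\tilde\tau$, and so $\tau=\tilde\tau\ge0$. Since $\pi\tau\le0$, we get $\tau=0$ and $F=0$. Therefore
\[
\sum_{e\in E'}f_e\,d_e^2=\operatorname{tr}(p^\top\mathcal Lp)=0 .
\]
Each edge of $E'$ thus has $d_e=0$, or else $\sigma_e=0$ and $d_e=\od_e$. By Lemma~\ref{lem:generic}, the second case holds for all of them. Hence the $y_j$ are critical points of $\Phi_0(q^*,\cdot)$ that converge to the nondegenerate minimum $y$. So $y_j=y$ for large $j$, a contradiction.
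\end{proof}

\subsection{A maneuver that assembles the followers}

\begin{lemma}\label{lem:weights}
There are positive weights $w_e$ such that the entries of $L^{-1}\one$ are nonzero and distinct, and the pair $(L,\one)$ is controllable.
\end{lemma}

\begin{proof}
These conditions say that certain polynomials in $w$ do not vanish, so it suffices to meet them with nonnegative weights. Attach the followers one at a time, each by a single edge of $G$ to an earlier vertex, with a weight much smaller than all earlier weights. Give the other edges weight zero.

At each step, the new matrix $L$ is a small perturbation of $L_{\rm old}\oplus0$. By induction, its eigenvalues are simple and no eigenvector is orthogonal to $\one$. This is controllability. Finally, $(L^{-1}\one)_i=\sum n_e/w_e$, where the sum is over the path from $i$ to the clique, and $n_e\in[1,n]$ is the number of followers attached through $e$. These sums are distinct if the weights decrease fast enough.
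\end{proof}

We fix such weights. In the next proposition, the motion of the clique is an input. It will be important that the speed $u_{\max}$ does not depend on $Y_0$.

\begin{proposition}\label{pro:maneuver}
For every $\epsilon>0$ there is a speed $u_{\max}$ with the following property. For every $Y_0>0$, there are $T_0,\epsilon'>0$ and a path $u:[0,T_0]\to\R^k$, with $u(0)=0$ and $|\dot u|\le u_{\max}$, such that, for any $M$, if
\[
|Y(0)|\le Y_0\quad\text{and}\quad|r(t)-(q^*+u(t))|<\epsilon'\ \text{ on }[0,T_0],
\]
then $|p(T_0)-(q+u(T_0))|<\epsilon$.
\end{proposition}

\begin{proof}
Let $X:=y-H(q^*+u)$. By \eqref{eq:followers},
\[
\dot X=-LX-\one\,\dot u^\top+D+O(\epsilon').
\]
The path has two phases. In the first, $\dot u$ is a constant $u_0$. Set $X_\infty:=-L^{-1}\one\,u_0^\top$. For small $\epsilon'$, and after a time that depends on $Y_0$ and $u_0$, we have $|X-X_\infty|\le\|L^{-1}\|D_0+1$. By Lemma~\ref{lem:weights}, we can fix $u_0$ so large, independently of $Y_0$, that this bound implies $d_e\ge\od_e+1$ for all $e\in E'$. From then on $D=0$. Prolonging the phase and shrinking $\epsilon'$, we obtain $|X-X_\infty|<\epsilon/4$.

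The second phase lasts a time $t_1$ with $D_0t_1<\epsilon/4$. By controllability, applied to each column of $X$, a bounded input $\dot u$ steers $\dot X=-LX-\one\,\dot u^\top$ from $X_\infty$ to $q'-Hq^*$ in time $t_1$. This input does not depend on $Y_0$. Since $\|e^{-Lt}\|\le1$, the actual solution misses that endpoint by at most $\epsilon/2+O(\epsilon')$.
\end{proof}

\subsection{Rigid motions driven by one edge}

The maneuver has to be commanded by a single edge-length. We let the mismatch of that edge create tension in the other edges of the clique, and let each of those respond with a small mismatch of its own. This requires the following fact, proved in Appendix~A.

\begin{proposition}\label{pro:coupling}
At $\ell=0$, all off-diagonal entries of $P$ are nonzero.
\end{proposition}

Fix two edges $a\ne b$ in $E^*$, and let $E^\circ:=E^*\setminus\{a\}$. Reversing an edge changes the sign of its column in $P$. We may thus assume that, at $\ell=0$, we have $P_{ba}>0$ and $P_{ae}>0$ for all $e\in E^\circ$.

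For $e\in E^\circ$, let $\psi_e$ be smooth, odd and compactly supported, with $|\psi_e'|\le\delta$ and $\psi_e'(0)=\delta$. For small $\delta$, the equations
\begin{equation}\label{eq:steady}
g=P(x\be_a)\,h,\qquad h_a=m,\qquad h_e=\psi_e(g_e)\quad(e\in E^\circ)
\end{equation}
have a unique solution $g^*(x,m)$, $h^*(x,m)$ for $|x|\le\epsilon_0$ and $m\in\R$, by the contraction principle. Here $\be_a$ is a standard basis vector of $\R^{E^*}$. The solution is smooth, and odd in $m$. We omit $x$ when it is $0$. With $N$ and $P$ evaluated at $\ell=0$, we set
\begin{gather*}
\xi(m):=\Xi(h^*(m)),\qquad
\Psi(m):=\operatorname{diag}\big(0,(\psi_e'(g_e^*(m)))_{e\in E^\circ}\big),\\
\pi(m):=\be_a^\top(I-P\Psi(m))^{-1},\qquad
A_0(m):=\pi(m)N\be_a,\qquad A_1(m):=\pi(m)P\be_b .
\end{gather*}
Note that $\pi(0)$ depends on the $\psi_e$ only through $\delta$.

\begin{proposition}\label{pro:motor}
For all sufficiently small $\delta$, the following hold:
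\begin{enumerate}
\item The entries of $\pi(0)$ are positive, $A_0$ and $A_1$ lie between two positive constants, and $g_b^*(m)$ is strictly increasing.
\item Given $u_{\max}$, one can choose the $\psi_e$ and $m_0>0$ so that the convex hull of $\xi([-m_0,m_0])$ contains all translations of speed at most $u_{\max}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\pi(m)=\be_a^\top+O(\delta)$ and $dg_b^*/dm=P_{ba}+O(\delta)$, uniformly in $m$. Also, $\pi_e(0)=\delta P_{ae}+O(\delta^2)$ for $e\in E^\circ$. This proves the first item.

For the second, take $\psi_e=\delta\hat\psi_e$, where the functions $m\mapsto\hat\psi_e(P_{ea}m)$ are linearly independent. This is possible because $P_{ea}\ne0$. As $\delta\to0$, we have $h_e^*(m)/\delta\to\hat\psi_e(P_{ea}m)$, while $h_a^*(m)=m$. So for small $\delta$ the components of $h^*$ are linearly independent functions of $m$. Since $\Xi$ is an isomorphism, the $\xi(m)$ span $\se(k)$. Since $\xi$ is odd, the convex hull of $\xi([-m_0,m_0])$ is a neighborhood of $0$ for some $m_0$. Replacing $\psi_e$ by $s\psi_e(\cdot/s)$ and $m_0$ by $sm_0$ leaves $\delta$ unchanged and dilates this neighborhood by $s$.
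\end{proof}

\section{Analysis and Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The interaction laws}\label{sec:laws}

We make the following choices, in this order.

\begin{enumerate}
\item[(C1)] Fix $\delta$ as in Proposition~\ref{pro:motor}, and so small that $\delta\|N^{-1}P\|\le\frac12\lambda_{\min}(N^{-1})$ on $\mathcal B$. Take $\theta$ and $\tau_0$ from Proposition~\ref{pro:alarm}, applied to $\pi(0)$.

\item[(C2)] Fix $\epsilon>0$ with the following property. If the clique is held at $q^*$ and $\operatorname{dist}(p,\T)\le\epsilon$, then the gradient flow of $\Phi_0(q^*,\cdot)$ converges exponentially to a target, and along it $|\pi(0)\tau|\le\tau_0/8$ and $d_e>\od_e-\theta/2$ for all $e\in E'$. This is possible by Lemma~\ref{lem:generic}.

\item[(C3)] Take $u_{\max}$ from Proposition~\ref{pro:maneuver}, and then $\psi_e$ and $m_0$ from Proposition~\ref{pro:motor}. Set
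\begin{gather*}
m_1:=m_0+1,\qquad Z:=g_b^*(m_1)>0,\\
Y_0:=1+\|L^{-1}\|\Big(D_0+\|H\|\max_{|m|\le m_1+1}|\xi(m)\cdot q^*|\Big).
\end{gather*}

\item[(C4)] Take $T_0$, $\epsilon'$ and $u$ from Proposition~\ref{pro:maneuver}. Choose a smooth function $m(t)$, compactly supported in $(0,T_0)$ and with $|m|\le m_0$, such that the rigid motion defined by $\dot\alpha=\alpha\,\xi(m(t))$, $\alpha(0)=\mathrm{id}$, keeps $\alpha(t)\cdot q^*$ within $\epsilon'/2$ of $q^*+u(t)$. To obtain it, switch rapidly among finitely many values of $m$, so that $\xi(m(t))$ approximates the translation velocity $\dot u(t)$ weakly, and then smooth.

\item[(C5)] Let $\bar c$ solve $A_0(m(t))\,\dot{\bar c}=-\bar c$ with $\bar c(T_0)=1$, and set $c_1:=\bar c(0)$. Choose a smooth function $\mu:\R\to[-m_1-1,m_1+1]$, constant near $\pm\infty$, such that $\mu(\bar c(t))=m(t)$, such that $\mu=0$ on $[-1,c_2]$ for some $c_2>1$, and such that
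\[
\mu>m_1\text{ on }(-\infty,-2),\quad|\mu|<m_1\text{ on }(-2,c_1+1),\quad\mu<-m_1\text{ on }(c_1+1,\infty).
\]
Fix $\beta$ with $\beta A_1\ge c_1+6$.

\item[(C6)] Let $\tau_1\ge\tau_0$ bound $|\pi(m)\tau|$ for all $m$, all $M$ and all configurations with $\ell\in\mathcal B$. Fix $\kappa>0$, with $\kappa\tau_1\le1/4$, so small that the following holds. Every solution of
\[
|A_0(\mu(c))\,\dot c+c|\le\kappa\tau_1,\qquad\dot\alpha=\alpha\,\xi(\mu(c)),\qquad c(0)=c_1,\quad\alpha(0)=\mathrm{id}
\]
satisfies $c>1/2$ and $|\alpha\cdot q^*-(q^*+u)|<\epsilon'$ on $[0,T_0]$, and $c(T_0)<c_2$. This is possible by Gr\"onwall's inequality. We also take $\kappa$ below the constant, depending only on $q$ and $w$, that is required in Lemma~\ref{lem:capture}. Set $\gamma:=\kappa\tau_0/4$.
\end{enumerate}

Three parameters remain: a small $\rho$, a large $M$ and a large $\Lambda$. They will be chosen in this order. Define the rescaled deviations and the steps
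\[
c:=\frac{\ell_a}{\rho},\qquad z_e:=\frac{\ell_e}{\rho^2}\quad(e\in E^\circ),\qquad
\sigma_a:=S\big(M(-\gamma-c)\big),\qquad\sigma_b:=S\big(M(z_b-Z)\big).
\]
We call $c$ the {\bf clock} and $\sigma_b$ the {\bf switch}. Let $\zeta$ be smooth and nondecreasing, zero on an interval $[-\epsilon_1,\epsilon_1]$, and equal to $4x^3$ for $|x|\ge2\epsilon_1$. This function and weights $\nu_e>0$ are specified in Proposition~\ref{pro:assembly}. For $|\ell_e|\le\epsilon_0$, the laws on the clique edges are
\begin{equation}\label{eq:laws}
\begin{aligned}
g_a&=g_a^*(\ell_a,\mu(c))+\rho(c+3\sigma_a)+\Lambda\nu_a\zeta(\ell_a),&\qquad h_a&=\mu(c),\\
g_b&=z_b-2Z\sigma_b+\Lambda\nu_b\zeta(\ell_b),& h_b&=\psi_b(g_b)+\rho\beta\sigma_b,\\
g_e&=z_e+\Lambda\nu_e\zeta(\ell_e),& h_e&=\psi_e(g_e)\qquad(e\ne a,b).
\end{aligned}
\end{equation}
For small $\rho$, the term $\psi_e(g_e)$ vanishes wherever $\zeta(\ell_e)\ne0$, so it does not depend on $\Lambda$. For $|\ell_e|>\epsilon_0$, we keep the terms $\Lambda\nu_e\zeta(\ell_e)$ and extend the other terms smoothly with compact support. Finally, on an edge $e\in E'$, an agent of the clique uses the law $\rho\kappa\chi f_e$. The external force on the clique is thus $\rho\kappa F$.

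Each of these laws is a smooth function of the length of its own edge. Together with \eqref{eq:cable}, they define a smooth system of the form \eqref{eq:model}.

The intended behavior is as follows. With $\sigma_b=0$, the clock runs down. It executes the maneuver between $c_1$ and $1$, and then settles at $0$. An incorrect rest state pushes it past $-\gamma$, after which it continues to $-2$. There the tension in $b$ flips the switch. The clock then runs up to $c_1+1$, where the switch flips back.

\subsection{Estimates on the trajectories}

The terms containing $\Lambda$ serve only to bring the clique close to its target shape. We refer to Appendix~B for the proof of the following result.

\begin{proposition}\label{pro:assembly}
One can choose $\nu$ and $\zeta$, depending only on $q^*$ and $\epsilon_0$, so that the following holds for any values of the other parameters, once $\Lambda$ is large enough. All trajectories exist for $t\ge0$, and almost every trajectory satisfies $\ell(t)\in\mathcal B$ for all large $t$.
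\end{proposition}

In the rest of this section, $\rho$ is sufficiently small. The letter $C$ and the symbol $O(\cdot)$ refer to constants that do not depend on $\rho$, $M$, $\Lambda$ or the trajectory. For $\ell\in\mathcal B$, we define the {\bf tension error}
\[
v:=g-g^*(\ell_a,\mu(c)),
\]
and let $v^\circ$ be its restriction to $E^\circ$. From \eqref{eq:laws}, $|z|\le|v^\circ|+C$. Subtracting \eqref{eq:steady} from \eqref{eq:shape} gives
\begin{equation}\label{eq:error}
N\dot\ell=-v+P\hat h+\rho\beta\sigma_bP\be_b-\rho\kappa\tau+O(\rho^2|z|).
\end{equation}
Here $\hat h_a:=0$ and $\hat h_e:=\psi_e(g_e)-\psi_e(g_e^*)$, so that $|\hat h|\le\delta|v^\circ|$. The last term of \eqref{eq:error} is $(P(\ell)-P(\ell_a\be_a))h^*$, and it vanishes when $\mu(c)=0$.

\begin{lemma}\label{lem:energy}
If $\ell(t)\in\mathcal B$ for all large $t$, then, for all large $t$,
\begin{equation}\label{eq:bounds}
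|c|+|z|\le C,\qquad\int_t^{t+1}|v|^2\le C\rho^2,\qquad|Y|\le Y_0 .
\end{equation}
Moreover, the terms containing $\Lambda$ then vanish, and
\begin{equation}\label{eq:velocity}
\dot r=(B-R^\top P)\,h^*(\mu(c))+O(|v|+\rho).
\end{equation}
\end{lemma}

\begin{proof}
Consider the energy
\[
U(\ell):=\int_0^{\ell_a}v_a+\sum_{e\in E^\circ}\Big(\int_0^{\ell_e}g_e-g_e^*(\ell_a,\mu(c))\,\ell_e\Big).
\]
Its gradient is $v+O(\rho|z|)$. From \eqref{eq:error} and (C1),
\begin{equation}\label{eq:Udot}
\dot U\le-|v|^2/C+C\rho^2 .
\end{equation}
We also have
\[
\rho^2\big(\tfrac14(c^2+|z|^2)-C\big)\le U\le C(|v|^2+\rho^2).
\]
Indeed, the terms without $\Lambda$ contribute $\rho^2\big(\frac12(c^2+|z|^2)+O(|c|+|z|)\big)$. The term of edge $e$ with $\Lambda$ contributes a number between $0$ and $\ell_e\Lambda\nu_e\zeta(\ell_e)$. If it is nonzero, then $|\ell_e|\ge\epsilon_1$, and both $|\ell_e|$ and $\Lambda\nu_e|\zeta(\ell_e)|$ are at most $C|v_e|$.

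Thus $\dot U\le-U/C+C\rho^2$, and eventually $|U|\le C\rho^2$. This gives the first bound in \eqref{eq:bounds}, and integrating \eqref{eq:Udot} gives the second. Now $|\ell|\le C\rho<\epsilon_1$, so the terms with $\Lambda$ vanish, and \eqref{eq:velocity} follows from \eqref{eq:steady}. Finally, $\dot Y=-LY-H\dot r+D$. By \eqref{eq:velocity} and (C3), $\limsup|Y|\le Y_0-1+O(\rho)$.
\end{proof}

When $\mu(c)=0$ and $\sigma_b=0$, we have $g^*=0$ and $v=g$. For $|c|<1$ we also have $\nabla U=g$, and \eqref{eq:error} gives the sharper inequality
\begin{equation}\label{eq:sharp}
\dot U\le-|g|^2/C+C\rho^2\kappa^2|F|^2\qquad(|c|<1,\ \sigma_b=0),
\end{equation}
where $C$ depends only on the clique.

\begin{lemma}\label{lem:capture}
Let $\V:=\Phi_0+\frac12(c^2+|z|^2)$. There is $\V_0>0$, independent of $\rho$, $M$ and $\Lambda$, such that every trajectory that meets $\{\V<\V_0\}$ converges exponentially to a point of $\T$. The set $\T$ consists of equilibria and is locally exponentially stable.
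\end{lemma}

\begin{proof}
If $\V$ is small, then $p$ is close to $\T$, and $\mu(c)$ and all the steps vanish. So $g=(\rho c,z)$ and $\V=\Phi_0+U/\rho^2$. By Lemma~\ref{lem:generic},
\[
|F|^2\le C\Phi_0,\qquad\Phi_0\le C(|\nabla_y\Phi_0|^2+|\ell|^2).
\]
Moreover, $|\ell|\le|g|$ and $|\dot r|\le C|g|+\rho\kappa|F|$. Therefore
\[
\dot\Phi_0=-|\nabla_y\Phi_0|^2-\langle F,\dot r\rangle\le-\Phi_0/C+C|g|^2 .
\]
Adding \eqref{eq:sharp} divided by $\rho^2$, we obtain
\[
\dot\V\le-\Big(\frac1C-C\kappa^2\Big)\Phi_0-\Big(\frac1C-C\rho^2\Big)\frac{|g|^2}{\rho^2},
\]
where $C$ depends only on $q$ and $w$. Since $|g|^2/\rho^2\ge c^2+|z|^2$, the function $\V$ decays exponentially if $\kappa$ and $\rho$ are small. For fixed $\rho$, it is comparable to $\operatorname{dist}(p,\T)^2$, and $|\dot p|\le C\sqrt\V$. The claims follow.
\end{proof}

We next show that almost no trajectory spends much time inside the steps. Let
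\[
J:=\sum_{e\in E'\cup\{a,b\}}\sigma_e(1-\sigma_e).
\]

\begin{lemma}\label{lem:volume}
Given $\rho$ and an integer $j\ge1$, the following holds for all large $M$, and for all $\Lambda$ allowed by Proposition~\ref{pro:assembly}. Almost every trajectory has arbitrarily late time intervals of length $j$ on which $\int J\le1/j$.
\end{lemma}

\begin{proof}
We work modulo translations, which does not change the divergence of the vector field. Almost every trajectory eventually stays in the compact set $\mathcal K$ defined by the first and third bounds in \eqref{eq:bounds}. The divergence of \eqref{eq:model} is
\[
-\sum_{(i,j)\in E}\big[k(f_{ij}+f_{ji})+d_{ij}(f_{ij}'+f_{ji}')\big].
\]
The mismatches cancel in this sum. Each step in \eqref{eq:cable} and \eqref{eq:laws} makes $f_{ij}+f_{ji}$ drop as the length increases. Since $S'\ge S(1-S)$, the divergence on $\mathcal K$ is at least $MJ/C_\rho-C_\rho$, with $C_\rho$ independent of $M$ and $\Lambda$.

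Let $\phi_t$ be the flow. The integral of $\det d\phi_T$ over $\phi_T^{-1}(\mathcal K)$ is at most $\operatorname{vol}\mathcal K$. So the points of $\phi_T^{-1}(\mathcal K)$ at which $\det d\phi_T>e^T$ have measure at most $e^{-T}\operatorname{vol}\mathcal K$. By the Borel--Cantelli lemma, almost every point satisfies $\det d\phi_T\le e^T$ for all large integers $T$. Liouville's formula then yields
\[
\limsup_{T\to\infty}\frac1T\int_0^TJ\le\frac{C_\rho(C_\rho+1)}{M}.
\]
It suffices to make the right-hand side smaller than $1/j^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For each large integer $j$, take $\rho=1/j$. Choose $M\ge j$ by Lemma~\ref{lem:volume}, and then $\Lambda$ by Proposition~\ref{pro:assembly}. We claim that for some $j$, almost every trajectory meets $\{\V<\V_0\}$. The initial conditions of such trajectories form an open set, so the theorem then follows from Lemma~\ref{lem:capture}.

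Suppose that the claim is false. After a shift of time, we find for each large $j$ a solution $p_j$ of the $j$-th system that satisfies \eqref{eq:bounds} for $t\ge0$, and for which
\begin{equation}\label{eq:bad}
\int_0^jJ\le1/j\qquad\text{and}\qquad\V(p_j(t))\ge\V_0\quad\text{for all }t\ge0 .
\end{equation}
After an isometry, we may assume that $r_j(0)\to q^*$. We derive a contradiction in five steps.

\paragraph{Step 1: The limit equations.}
The derivatives $\dot p_j$ are bounded. By \eqref{eq:error} and \eqref{eq:bounds}, the functions $\dot\ell/\rho=(\dot c,\rho\dot z)$ and $v/\rho$ are bounded in $L^2_{\rm loc}$. Along a subsequence, $(p_j,c_j)$ thus converges locally uniformly on $[0,\infty)$ to a limit $(p,c)$. We may also assume that $\sigma_a$, $\sigma_b$ and $\tau$ have weak limits $\bar\sigma_a$, $\bar\sigma_b$ and $\bar\tau$, and that $v_j(t)\to0$ and $J_j(t)\to0$ for almost every $t$. We call such times $t$ \emph{regular}.

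By \eqref{eq:velocity}, the limit clique moves rigidly:
\[
r=\alpha\cdot q^*,\qquad\dot\alpha=\alpha\,\xi(\mu(c)).
\]
To find the equation of the clock, divide \eqref{eq:error} by $\rho$ and multiply it by $\pi(\mu(c_j))$. We have $\hat h=\Psi v+O(|v|^2+\rho|v|)$, and the remainder divided by $\rho$ tends to $0$ in $L^1_{\rm loc}$. Next,
\[
\pi(I-P\Psi)v/\rho=v_a/\rho=c_j+3\sigma_a .
\]
Finally, $\rho\dot z\to0$ weakly, because $\rho z\to0$ uniformly. Hence
\begin{equation}\label{eq:clock}
A_0\,\dot c=-c-3\bar\sigma_a+\beta A_1\bar\sigma_b-\kappa\pi\bar\tau ,
\end{equation}
where $A_0$, $A_1$ and $\pi$ are evaluated at $\mu(c)$. Note that $\bar\sigma_a=0$ where $c>-\gamma$, and $\bar\sigma_a=1$ where $c<-\gamma$. From (C5) and (C6) we obtain, almost everywhere,
\begin{equation}\label{eq:signs}
\begin{aligned}
A_0\dot c&\ge1/4&&\text{if }\bar\sigma_b=1\text{ and }c\le c_1+2,\\
A_0\dot c&\le-1/4&&\text{if }\bar\sigma_b=0\text{ and }c\in[-5/2,-\gamma)\cup[1/2,\infty).
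\end{aligned}
\end{equation}

\paragraph{Step 2: The switch keeps its state.}
For $i\in\{0,1\}$, we say that \emph{mode $i$ occurs} at a regular time $t_0$ if $\sigma_b(t_0)\to i$ along a subsequence. At least one mode occurs at each regular time. When we use an occurrence, we pass to the corresponding subsequence. This happens finitely many times and does not change the limits.

At a regular time, $z_b-2Z\sigma_b\to\lambda(c):=g_b^*(\mu(c))$. By (C3) and (C5), $\lambda>Z$ for $c<-2$, $|\lambda|<Z$ for $-2<c<c_1+1$, and $\lambda<-Z$ for $c>c_1+1$. Mode $0$ requires $\lim z_b\le Z$, and mode $1$ requires $\lim z_b\ge Z$. Therefore
\begin{equation}\label{eq:modes}
\text{mode $0$ occurs only where }c\ge-2,\qquad\text{mode $1$ only where }c\le c_1+1 .
\end{equation}

Suppose that mode $0$ occurs at $t_0$, and that $c>-2$ on $[t_0,t_1]$. We claim that $\sigma_b=0$ on $[t_0,t_1]$ for large $j$. This holds at $t_0$, because $z_b(t_0)\to\lambda<Z$. While $\sigma_b$ is constant, we have $\dot v^\circ=\dot z+O(|\dot c_j|)$, where $\dot c_j=O(1+|v^\circ|/\rho)$. Since $v_a=O(\rho)$, equation \eqref{eq:error} and (C1) give
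\[
\rho^2\frac{d}{dt}|v^\circ|^2\le-|v^\circ|^2/C+C\rho^2 .
\]
So $|v^\circ|\le\max(|v^\circ(t_0)|,C\rho)\to0$. Hence $z_b=\lambda(c)+o(1)$ uniformly, and $z_b$ cannot reach $Z$. This proves the claim. By the same argument, mode $1$ persists as long as $c<c_1+1$.

\paragraph{Step 3: The clock comes to a stop.}
We show that there is a time $t_2$ such that
\begin{equation}\label{eq:quiet}
\text{mode $0$ persists on }[t_2,\infty),\quad\text{and}\quad-\gamma\le c\le1/2\text{ there}.
\end{equation}
If mode $0$ occurs and $c$ is never below $-\gamma$ from then on, this follows from Step~2 and \eqref{eq:signs}.

Suppose instead that mode $0$ occurs and that $c$ is then, or later, below $-\gamma$. By Step~2 and \eqref{eq:signs}, $c$ reaches $-2$. Mode $1$ must occur immediately afterwards. Otherwise $\bar\sigma_b=0$ on a short interval, so $c$ falls below $-2$, and by \eqref{eq:modes} no mode occurs there.

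It remains to treat the case where mode $1$ occurs. Then $c$ increases to $c_1+1$. By the same reasoning, mode $0$ occurs immediately afterwards, at a time when $c>c_1$. The clock then decreases to $c_1$. Take that instant as the origin of time, and apply an isometry so that $\alpha(0)=\mathrm{id}$. By \eqref{eq:clock} and (C6), mode $0$ persists on $[0,T_0]$, we have $1/2<c(T_0)<c_2$, and $r_j$ stays within $\epsilon'$ of $q^*+u$ for large $j$. Since $|Y|\le Y_0$, Proposition~\ref{pro:maneuver} gives $\operatorname{dist}(p(T_0),\T)\le\epsilon$.

After time $T_0$, and as long as $-\gamma<c<c_2$, the limit clique is at rest. By (C2), the limit followers obey the gradient flow of $\Phi_0$, and $\kappa|\pi\bar\tau|\le\gamma/2$. Thus $|A_0\dot c+c|\le\gamma/2$. So $c$ never leaves $(-\gamma,c_2)$, and \eqref{eq:quiet} follows.

\paragraph{Step 4: The followers converge to a target.}
On $[t_2,\infty)$ the limit clique is at rest, say at $q^*$, and $\dot r_j\to0$ in $L^2_{\rm loc}$. Along $p_j$, the potential $\Phi$ is uniformly bounded, and $\dot\Phi=-|\dot y_j|^2+O(|\dot r_j|)$. Hence
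\begin{equation}\label{eq:diss}
\limsup_{j\to\infty}\int_{t_2}^{t_2+T}\big(|\dot y_j|^2+J_j\big)\le C\qquad\text{for every }T.
\end{equation}

Suppose that $\operatorname{dist}(p(t),\T)>\epsilon$ for all $t\ge t_2$. Then there is $\eta>0$ such that, for every $T$ and all large $j$,
\[
|\dot y_j|^2+J_j<\eta\quad\Longrightarrow\quad\pi(0)\tau>\tau_0/2\qquad\text{on }[t_2,t_2+T].
\]
Indeed, a sequence of counterexamples with $\eta\to0$, each taken with $j$ large enough, would accumulate at a rest state that violates Proposition~\ref{pro:alarm}. By \eqref{eq:diss}, the integral of $\pi(0)\bar\tau$ over $[t_2,t_2+T]$ is therefore at least $\tau_0T/2$ minus a constant. But \eqref{eq:clock} and \eqref{eq:quiet} give $A_0(0)\dot c\le\gamma-\kappa\pi(0)\bar\tau$, and $\kappa\tau_0/2=2\gamma$. So $c\to-\infty$, contrary to \eqref{eq:quiet}.

Thus $\operatorname{dist}(p(t_3),\T)\le\epsilon$ for some $t_3\ge t_2$. By (C2), $p(t)$ converges exponentially to a target. In particular, $\Phi_0(p(t))\to0$, and on $[t_3,\infty)$ the forces $F$ converge locally uniformly to a square-integrable function.

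\paragraph{Step 5: The trajectories are captured.}
On any bounded interval after $t_3$, inequality \eqref{eq:sharp} applies to $p_j$ for large $j$. Since $|U|\le C\rho^2$ and $g_a=\rho(c_j+3\sigma_a)$, there is a constant $C'$ such that
\[
\limsup_{j\to\infty}\int_{t_3}^{t_3+2T}(c_j+3\sigma_a)^2\le C'\qquad\text{for every }T.
\]
By Fatou's lemma, there are a regular time $t\in[t_3+T,t_3+2T]$ and a subsequence along which $(c_j+3\sigma_a)^2\le2C'/T$ at time $t$. The only possible limit points of $\sigma_a(t)$ are $0$ and $1$. For large $T$ the value $1$ is excluded, because $c+3>2$. So $c(t)^2\le2C'/T$. Moreover, $z_j(t)=v_j^\circ(t)\to0$. Therefore
\[
\lim_{j\to\infty}\V(p_j(t))\le\Phi_0(p(t))+C'/T .
\]
For large $T$, this is less than $\V_0$, which contradicts \eqref{eq:bad}. \qed

\section{On the Scope of the Result}\label{sec:scope}

The theorem gives convergence to some target configuration, and a rigid graph may have several that are not congruent. If $(G,q)$ is globally rigid, meaning that all targets are congruent to $q$, then almost every trajectory converges to a congruent copy of $q$.

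In the plane, the theorem applies to every rigid graph that contains a triangle. This includes every Laman graph built by vertex additions, whether or not it is triangulated. It also includes every planar Laman graph with $n\ge3$, since a triangle-free planar graph has at most $2n-4$ edges. In general, the cost of the clique hypothesis does not grow with $n$:

\begin{corollary}
Let $G$ be any rigid graph in $\R^k$ with $n\ge k+1$, and let $q$ be generic. After at most $k(k-1)/2$ edges are added (one in the plane, three in space), there are smooth interaction laws under which almost every trajectory converges exponentially to a target configuration of $(G,q)$.
\end{corollary}

\begin{proof}
Every vertex has at least $k$ neighbors. Complete one vertex and $k$ of its neighbors to a clique, take the new target lengths from $q$, and apply Theorem~\ref{thm:main}.
\end{proof}

Theorem~\ref{thm:main} is an existence result. The laws are decentralized in operation, but their parameters are chosen with knowledge of the whole framework. They are steep and not monotone, and we do not estimate the gains or the transient time. We do not address collision avoidance.

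\section{Conclusion}

We have shown that incorrect attractors are not inherent in formation control by pairwise, distance-dependent interactions. For every generic rigid framework with a clique of $k+1$ agents, in any dimension $k\ge2$, they can all be removed if the agents of the clique give up reciprocity. No memory, communication, time variation or common reference frame is needed. We leave open whether the same is true of rigid graphs without such a clique when no edge may be added.

\begin{thebibliography}{99}\small

\bibitem{oh} K.-K. Oh, M.-C. Park, and H.-S. Ahn, ``A survey of multi-agent formation control,'' \emph{Automatica}, vol.~53, 2015.

\bibitem{krick} L. Krick, M. E. Broucke, and B. A. Francis, ``Stabilisation of infinitesimally rigid formations of multi-robot networks,'' \emph{Int. J. Control}, vol.~82, 2009.

\bibitem{mou} S. Mou, M.-A. Belabbas, A. S. Morse, Z. Sun, and B. D. O. Anderson, ``Undirected rigid formations are problematic,'' \emph{IEEE Trans. Autom. Control}, vol.~61, 2016.

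\bibitem{few} X. Chen, M.-A. Belabbas, and T. Ba\c sar, ``Controlling and stabilizing a rigid formation using a few agents,'' arXiv:1704.06356, 2017.

\bibitem{tri} X. Chen, M.-A. Belabbas, and T. Ba\c sar, ``Global stabilization of triangulated formations,'' \emph{SIAM J. Control Optim.}, vol.~55, 2017.

\bibitem{theran} L. Theran, D. Zelazo, S. Dewar, and B. Schulze, ``Formation control from the generic combinatorial viewpoint: edge dynamics and directed sensing,'' arXiv:2609.13423, 2026.

\bibitem{affine} Z. Lin, L. Wang, Z. Chen, M. Fu, and Z. Han, ``Necessary and sufficient graphical conditions for affine formation control,'' \emph{IEEE Trans. Autom. Control}, vol.~61, 2016.

\bibitem{belabbas} M.-A. Belabbas, ``On global stability of planar formations,'' \emph{IEEE Trans. Autom. Control}, vol.~58, 2013.

\bibitem{complex} Z. Lin, L. Wang, Z. Han, and M. Fu, ``Distributed formation control of multi-agent systems using complex Laplacian,'' \emph{IEEE Trans. Autom. Control}, vol.~59, 2014.

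\bibitem{zhao} J. Zhao, Y. Wu, and H. Garc\'ia de Marina, ``Almost-global planar formation control on any connected graph without a common orientation,'' arXiv:2611.27595, 2026.

\bibitem{bispherical} O. Mirzaeedodangeh, F. Mehdifar, and D. V. Dimarogonas, ``3D directed formation control with global shape convergence using bispherical coordinates,'' arXiv:2403.13609, 2024.

\bibitem{yan} L. Yan and H. Zhao, ``One extra dimension suffices for the complete-graph squared-stress,'' arXiv:2610.06531, 2026.

\bibitem{tian} Y.-P. Tian and Q. Wang, ``Global stabilization of rigid formations in the plane,'' \emph{Automatica}, vol.~49, 2013.

\bibitem{trinh} M. H. Trinh, V. H. Pham, M.-C. Park, Z. Sun, B. D. O. Anderson, and H.-S. Ahn, ``Comments on `Global stabilization of rigid formations in the plane','' \emph{Automatica}, vol.~77, 2017.

\bibitem{connelly} R. Connelly, ``Rigidity and energy,'' \emph{Invent. Math.}, vol.~66, 1982.

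\bibitem{kron} F. D\"orfler and F. Bullo, ``Kron reduction of graphs with applications to electrical networks,'' \emph{IEEE Trans. Circuits Syst. I}, vol.~60, 2013.

\bibitem{lukes} D. L. Lukes, ``Global controllability of nonlinear systems,'' \emph{SIAM J. Control}, vol.~10, 1972.

\bibitem{fitzhugh} R. FitzHugh, ``Impulses and physiological states in theoretical models of nerve membrane,'' \emph{Biophys. J.}, vol.~1, 1961.

\bibitem{rantzer} A. Rantzer, ``A dual to Lyapunov's stability theorem,'' \emph{Systems Control Lett.}, vol.~42, 2001.

\bibitem{osat} S. Osat, J. Metson, M. Kardar, and R. Golestanian, ``Escaping kinetic traps using nonreciprocal interactions,'' \emph{Phys. Rev. Lett.}, vol.~133, 2024.

\bibitem{odd} D. Dopiera{\l}a, L. Cocconi, R. L. Jack, and A. Souslov, ``Odd pathways speed up self-assembly,'' arXiv:2604.22408, 2026.

\bibitem{graver} J. Graver, B. Servatius, and H. Servatius, \emph{Combinatorial Rigidity}. AMS, 1993.

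\bibitem{bcr} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}. Springer, 1998.

\end{thebibliography}

\section*{Appendix}

\subsection*{A. Proof of Proposition~\ref{pro:coupling}}

Each entry of $P$ is a rational function of $r$ with rational coefficients. Since $q^*$ is generic, it suffices to show that $P_{ee'}$ is not identically zero for $e\ne e'$. Let $e'=(1,2)$ and $e=(i,j)$. Center the simplex so that $\sum_lx_l=0$, and let $\Sigma:=\sum_lx_lx_l^\top$. Then $x_j^\top\Sigma^{-1}x_l=\delta_{jl}-1/(k+1)$, where $\delta_{jl}$ is the Kronecker symbol.

Take $h=\be_{e'}$ and $g=Ph$. The resulting velocity $\dot x_l=\Omega x_l+u$ is the orthogonal projection of $Bh$ onto the rigid motions. It therefore has the same total force and torque as $Bh$:
\[
u=\frac{2(x_2-x_1)}{k+1},\qquad\Omega\Sigma+\Sigma\Omega=2(x_2x_1^\top-x_1x_2^\top).
\]
On the other hand, $\dot x_i=\sum_lf_{il}(x_l-x_i)$. Hence
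\[
P_{ee'}=f_{ij}=x_j^\top\Sigma^{-1}\dot x_i=x_j^\top\Sigma^{-1}\Omega x_i+\text{const}.
\]

Let $(s_l)$ be a centered regular simplex with $\sum_ls_ls_l^\top=I$. Take $x_l=\Sigma^{1/2}s_l$, with $\Sigma=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$. Writing $\Theta:=s_2s_1^\top-s_1s_2^\top$, we obtain
\[
P_{ee'}=\text{const}+2\sum_{\alpha,\beta=1}^k\Theta_{\alpha\beta}\,(s_j)_\alpha(s_i)_\beta\,\frac{\lambda_\beta}{\lambda_\alpha+\lambda_\beta}.
\]
As a rational function of $\lambda$, this has a pole along $\lambda_1+\lambda_2=0$, unless the $(1,2)$ entry of $\Theta$ or of $s_js_i^\top+s_is_j^\top$ vanishes. Since $k\ge2$, any two of the $s_l$ are linearly independent. So the first matrix is nonzero and skew-symmetric, and the second is symmetric and indefinite, hence not a multiple of $I$. After a generic rotation of the simplex $(s_l)$, both entries are nonzero. \qed

\subsection*{B. Proof of Proposition~\ref{pro:assembly}}

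We measure all positions from the centroid of the clique. Let $W(r):=\sum_{e\in E^*}\nu_e\ell_e^4$.

\paragraph{For generic $\nu$, the function $W$ has finitely many critical $\mathrm O(k)$-orbits.}
Let $Q(r):=(\ell_e^4)_{e\in E^*}$, and let $\Gamma\subset\R^{2K}$ be the set of pairs $(Q(r),\nu)$ such that $r$ is a critical point of $\nu\cdot Q$. This set is semialgebraic. By semialgebraic choice and generic smoothness~\cite{bcr}, there is a submanifold of $\Gamma$, of dimension $\dim\Gamma$, on which $r$ can be chosen smoothly. The form $\nu\cdot dQ$ vanishes on this submanifold. Hence so does the symplectic form $\sum_e d\nu_e\wedge dQ_e$, and $\dim\Gamma\le K$. The fiber of $\Gamma$ over a generic $\nu$ is therefore finite. Each value of $Q$ corresponds to finitely many orbits. We fix such a $\nu$ with positive entries.

\paragraph{At a critical point with $\ell\ne0$, the Hessian of $W$ has a negative eigenvalue.}
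The numbers $\omega_e:=4\nu_e\ell_e^3$ are not all zero and satisfy $R^\top\omega=0$. So the simplex is degenerate, and some unit vector $\mathbf n$ is orthogonal to all its edges. On a displacement $(s_i\mathbf n)_i$, with $s\in\R^{k+1}$, the Hessian takes the value $\sum\omega_{ij}(s_i-s_j)^2$. Let $s$ run through the columns of $q^*$ and add these values. Since $\sum\omega_ed_e^2=\langle r,R^\top\omega\rangle=0$, the sum is
\[
\sum\omega_e\od_e^{\,2}=-2\sum\omega_e\ell_e<0 .
\]

\paragraph{Reduction to a perturbed gradient flow.}
The terms of $\dot r$ without $\Lambda$ are bounded. The terms with $\Lambda$ do not move the centroid, and they point inward for large $|r|$. So for large $\Lambda$, the block $r$ eventually stays in a ball that depends only on $W$. By \eqref{eq:followers}, $y$ eventually stays in a ball that does not depend on $\Lambda$. In particular, solutions exist for all $t\ge0$. In the time $\Lambda t$, the vector field on the product of these balls is
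\[
(-\nabla W(r),\,0)+\text{error}.
\]
We can make the error as small as we wish in $C^1$. To do so, first take $\zeta$ close to $4x^3$ in $C^1$, and then take $\Lambda$ large. The smallness needed below depends only on $W$ and $\epsilon_0$.

Fix a small $\eta>0$. If the error is small, each trajectory eventually stays within $\eta^2$ of a single critical orbit. To see this, note that moving from distance $\eta^2/2$ to distance $\eta^2$ of an orbit lowers $W$ by a definite amount. Choose smaller neighborhoods of the orbits, on each of which $W$ varies by less than a third of this amount. For a small error, $W$ decreases at a definite rate outside them. After each such departure, the trajectory therefore enters the small neighborhood of an orbit with a lower critical value. This can happen only finitely many times.

Near the orbit $\ell=0$, we have $\ell\in\mathcal B$. It remains to show that almost no trajectory stays near another critical orbit $\mathcal O$.

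\paragraph{The other orbits retain a null set.}
Let $\mathcal Z$ be the closed set of points whose forward trajectory stays in the product of the balls, with $r$ within $\eta^2$ of $\mathcal O$. Let $-\lambda_1<0$ be the least eigenvalue of the Hessian on $\mathcal O$. Choose $\lambda_2\in[0,\lambda_1)$ so that all other eigenvalues are at least $-\lambda_2$. Let $\Pi(r)$ be the orthogonal projection onto the eigenspace of $-\lambda_1$ at the point of $\mathcal O$ nearest to $r$.

Take two trajectories in $\mathcal Z$, and let $\Delta=(\Delta r,\Delta y)$ be their difference. With $\Pi$ evaluated along the first, set $\Delta_+:=(\Pi\Delta r,0)$, $\Delta_-:=\Delta-\Delta_+$ and $\mathcal Q:=|\Delta_+|^2-|\Delta_-|^2$. The projection $\Pi$ varies slowly, because the velocity is small near $\mathcal O$. So while $|\Delta|\le\eta$,
\[
\dot{\mathcal Q}\ge2\lambda_1|\Delta_+|^2-2\lambda_2|\Delta_-|^2-o(1)|\Delta|^2\ge(\lambda_1+\lambda_2)\,\mathcal Q ,
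\]
where $o(1)$ tends to $0$ with $\eta$ and the error. Moreover, $\Pi$ annihilates the tangent space of $\mathcal O$, and both points are within $\eta^2$ of $\mathcal O$. Hence $|\Delta_+|=O(\eta^2)$ while $|\Delta|\le\eta$.

Suppose that initially $|\Delta|<\eta$ and $\mathcal Q>0$. Then $\mathcal Q$ stays positive, so $|\Delta|\le\sqrt2\,|\Delta_+|=O(\eta^2)$, and $|\Delta|$ never reaches $\eta$. But then $\mathcal Q$ grows without bound, which is impossible. Thus, near each of its points, $\mathcal Z$ misses an open cone with vertex at that point. It has no Lebesgue density points, and so it has measure zero. The trajectories that eventually enter $\mathcal Z$ start in a countable union of preimages of $\mathcal Z$ under the flow, which is also a null set. \qed

\end{document}
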